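\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fd}{\operatorname{fd}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dt}{\otimes^{\bf L}}

\begin{document}

\title[Simplicial Algebras with Bounded Homotopy]
{On Simplicial Commutative Algebras with Bounded Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turner's theorem on simplicial commutative algebras with finite Noetherian homotopy, finite flat dimension and non-zero characteristic: their Andr\'e--Quillen homology vanishes in high degrees exactly when they are locally homotopy $1$-intersections. The proof constructs non-bounding cycles of arbitrarily large degree inside one finite subcomplex. Its only computational input is d\'ecalage. It uses no growth estimates, homotopy operations, completions or Cohen factorizations. A variant of the construction proves the conjecture that Turner stated alongside the theorem.
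\end{abstract}

\maketitle

\section*{Overview}

The main result of Turner's paper \cite{Tur2} extends to simplicial algebras a conjecture of Quillen \cite[5.7]{Qui2} on the vanishing of Andr\'e--Quillen homology $D_*(A|R;-)$. Our aim is to prove it directly, by using only that the algebras involved are {\it bounded}, meaning that $\pi_i=0$ for $i\gg 0$. All rings are commutative. We begin over a field.

\bigskip

\noindent {\bf Theorem A:} {\it Let $\ell$ be a field of characteristic $p>0$, and let $B$ be a bounded simplicial $\ell$-algebra augmented over $\ell$. If $D_s(B|\ell;\ell)=0$ for $s\gg 0$, then $D_s(B|\ell;\ell)=0$ for $s\geq 2$.}

\bigskip

When $\pi_0B=\ell$ and $\pi_*B$ is finite dimensional, this is the algebraic Serre theorem of \cite{Tur1}. Without these two restrictions, it applies at once to the fibres of an algebra over any base ring.

To state the main theorem we need some terms from \cite{Tur2}. A simplicial $R$-algebra $A$ has {\it finite Noetherian homotopy} if $\pi_0A$ is Noetherian and $\pi_*A$ is a finitely generated $\pi_0A$-module. For a graded vector space $W$ over a field $\ell$, let $S_\bullet(W)$ be the symmetric algebra on the simplicial vector space $\bigoplus_j K(W_j,j)$. Given a map $A\to\ell$, one calls $A$ a {\it homotopy $n$-intersection over $\ell$} if there is a commutative square
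\begin{equation}\label{square}
\begin{CD}
R @>>> R'\\
@VVV @VVV\\
A @>>> A'
\end{CD}
\qquad\text{with}\qquad D_{\geq 1}(R'|R;\ell)=0=D_{\geq 1}(A'|A;\ell),
\end{equation}
augmented over $\ell$, such that $A'\dt_{R'}\ell\simeq S_\bullet(W)$ for some $W$ with $W_{>n}=0$. If this holds over the residue field $k(\wp)$ of every $\wp\in\spec(\pi_0A)$, then $A$ is a {\it locally homotopy $n$-intersection}.

\bigskip

\noindent {\bf Theorem B} (Turner){\bf :} {\it Suppose that the simplicial $R$-algebra $A$ has finite Noetherian homotopy, that $\chr(\pi_0A)\neq 0$, and that $\fd_R(\pi_*A)<\infty$. The following conditions are equivalent, the functors being taken on $\pi_0A$-modules:
\begin{enumerate}
\item[(a)] $D_s(A|R;-)=0$ for $s\gg 0$;
\item[(b)] $D_s(A|R;-)=0$ for $s\geq 2$;
\item[(c)] $A$ is a locally homotopy $1$-intersection.
\end{enumerate}}

\bigskip

\noindent {\bf Notes:}
\begin{enumerate}
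\item We do not assume that $R$ is Noetherian. Of the finiteness of $A$, we use only that $A$ is bounded and $\pi_0A$ is Noetherian.
\item For homomorphisms of ordinary Noetherian rings, the corresponding theorem holds in every characteristic. It is due to Avramov \cite{Avr}, and was reproved and strengthened by Briggs and Iyengar \cite{BI}.
\item The proof in \cite{Tur2} uses Postnikov towers, completion and Cohen factorizations \cite{AFH} to reduce to the algebraic Serre theorem. That theorem is proved in \cite{Tur1} from the growth of Poincar\'e series, using Cartan's computation of the homology of Eilenberg--MacLane spaces and the asymptotic formulas of Serre and Umeda. None of these results is used here.
\end{enumerate}

Our method also gives the following statement, which contains the Conjecture of \cite{Tur2}. It is not needed for Theorem B.

\bigskip

\noindent {\bf Theorem C:} {\it Let $A$ be a bounded simplicial $R$-algebra with a map to a field $\ell$ of characteristic $p>0$. If $D_s(A|R;\ell)=0$ for $s\gg 0$, then $D_s(A|R;\ell)=0$ for $s\geq 3$, and $A$ is a homotopy $2$-intersection over $\ell$.}

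\bigskip

Sch\"urg \cite{Sch} recently proved this bound on the cotangent complex for maps of Noetherian rings with target of positive characteristic. He also proved it for simplicial rings with finite Noetherian homotopy when the map is onto on $\pi_0$.

The strategy for Theorem A goes back to Turner \cite{Tur3}. If $n$ is the top degree of $D_*(B|\ell;\ell)$, one maps $B$ to a free algebra on generators of degree $n$. One then shows that the image contains non-zero homotopy classes of degree $n+2w-2$, for large powers $w$ of $p$. Turner did this for $p=2$, using Dwyer's operations and their Adem relations. Sch\"urg \cite[\S\S 2--3]{Sch} did it for all $p$, for $n\geq 3$ and $1$-connected algebras of finite type, using the operations of Fu and Nuiten; he also reports an extension to all $p$ by Liu. As in Sch\"urg's argument, our class will lift because its boundary lies in the $2w$-th power of the augmentation ideal, which is highly connected. Three changes make the proof short and let it reach Theorem B:
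\begin{enumerate}
\item The class and its lift come from d\'ecalage in one step, so no theory of operations is required.
\item The connectivity estimate allows generators of degree $1$. We therefore need not pass to a $1$-connected quotient, which would in general be unbounded.
\item The cycle is built in a finite subcomplex. Only finitely many generators of degree $0$ must then be removed, and this preserves boundedness.
\end{enumerate}

\section{Cell Algebras and Theorem A}

Fix a field $\ell$. Chains, cycles and boundaries of a simplicial vector space $V$ are those of its normalized complex, with differential $\partial$. We say that $V$ is {\it $m$-connective} if $\pi_iV=0$ for $i<m$. Put $K(m)=K(\ell,m)$. In degree $q$ it has a basis indexed by the surjections $[q]\to[m]$, so it is zero in degrees below $m$.

The symmetric, exterior and divided powers $S^w,\Lambda^w,\Gamma^w$ are applied degreewise, and $S=\bigoplus_w S^w$. These functors preserve weak equivalences, since over a field these are simplicial homotopy equivalences.

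\subsection{Symmetric powers}

Let $\Sigma$ shift the normalized complex up by one degree. The {\it d\'ecalage} isomorphisms of Bousfield and Quillen \cite[I.4.3.2.1]{Ill} state that, for all $i\in\mathbb Z$,
$$
\pi_{i+w}S^w(\Sigma V)\cong\pi_i\Lambda^wV,\qquad
\pi_{i+w}\Lambda^w(\Sigma V)\cong\pi_i\Gamma^wV .
$$

\begin{lemma}\label{sym}
Let $w\geq 1$ and $m\geq 2$.
\begin{enumerate}
\item $S^wK(1)$ is acyclic if $w\geq 2$.
\item $S^wK(m)$ is $(m+2w-2)$-connective.
\item If $\chr\ell=p>0$ and $w$ is a power of $p$, then $\pi_{m+2w-2}S^wK(m)\neq 0$.
\end{enumerate}
\end{lemma}

\noindent {\it Proof.} Part (1) holds because $\Lambda^w\ell=0$. Next,
$$\pi_{i+2w}S^wK(m)\cong\pi_i\Gamma^wK(m-2),$$
and $\Gamma^wK(m-2)$ is zero in degrees below $m-2$. This gives (2).

For (3) we may take $\ell=\mathbb F_p$ and then extend scalars. For a finite dimensional vector space $U$, the map $U^*\to S^w(U^*)$, $u\mapsto u^w$, is linear, injective and natural. Dualizing gives a surjection $\Gamma^wK(m-2)\to K(m-2)$. It is onto on $\pi_{m-2}$, since every $(m-2)$-chain of the source is a cycle. \hfill $\Box$

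\bigskip

Let $E(n)$ have normalized complex $\ell\xrightarrow{1}\ell$ in degrees $n$ and $n-1$. A map $E(n)\to V$ is the same as an $n$-chain of $V$, and there is an exact sequence
$$0\to K(n-1)\to E(n)\to K(n)\to 0.$$

\begin{lemma}\label{lift}
Let $n\geq 3$, $w\geq 1$ and $N=n+2w-2$. Every class in $\pi_NS^wK(n)$ is represented by the image of a chain $\zeta$ of $S^wE(n)$ with $\partial\zeta\in S^wK(n-1)$.
\end{lemma}

\noindent {\it Proof.} The kernel of $S^wE(n)/S^wK(n-1)\to S^wK(n)$ has a finite filtration with quotients
$$S^jK(n-1)\otimes S^{w-j}K(n),\qquad 0<j<w.$$
By Lemma \ref{sym}(2) these are $(2n+2w-5)$-connective, and $2n+2w-5\geq N$. So $\pi_{N-1}$ of the kernel is zero, and the map is onto on $\pi_N$. \hfill $\Box$

\subsection{Cell algebras}

For an augmented simplicial $\ell$-algebra $P$, write $I_P$ for the augmentation ideal and $QP=I_P/I_P^2$. Call $P$ a {\it cell algebra} if it is free in the sense of \cite[\S II.4]{Qui1}. That is, we are given elements $x\in(I_P)_{|x|}$, the {\it cells}, such that each $P_q$ is the polynomial ring on the elements $\sigma^*x$, where $x$ runs over the cells and $\sigma$ over the surjections $[q]\to[\,|x|\,]$.

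Every augmented simplicial algebra is weakly equivalent to a cell algebra, and for a cell algebra
$$
D_*(P|\ell;\ell)=\pi_*QP,\qquad I_P^w/I_P^{w+1}=S^w(QP).
$$
The cells form a basis of the normalized complex of $QP$. A {\it subcomplex} is a simplicial subalgebra generated by some of the cells and their degeneracies. The faces of a cell involve finitely many cells, all of lower dimension. Hence every element of $P$ lies in a subcomplex with finitely many cells. Setting the cells of a subcomplex equal to zero gives a cell algebra on the remaining cells.

\begin{lemma}\label{conn}
Let $P$ be a cell algebra with no $0$-cells and with $h\leq\infty$ cells of dimension $1$. Then $I_P^w$ is $\max(w,2w-h)$-connective for all $w\geq 1$.
\end{lemma}

\noindent {\it Proof.} By passing to the union, we may assume that $P$ has finitely many cells. Give each $m$-cell and its degeneracies a height $e_m>0$, and let height be additive on monomials. Choose $e_1,e_2,\dots$ in turn, so large that every proper face of an $m$-cell is a combination of monomials of height less than $e_m$.

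Height then defines an increasing, exhaustive filtration of $P$ by simplicial subspaces. In the associated graded algebra all faces of cells are zero, so $\gr P=S(\bigoplus_xK(|x|))$. Since $I_P^w$ is spanned by the monomials with at least $w$ factors, $\gr I_P^w$ is the direct sum of the terms
\begin{equation}\label{terms}
\bigotimes_xS^{v_x}K(|x|),\qquad v=\sum_xv_x\geq w.
\end{equation}
By Lemma \ref{sym}, such a term is acyclic unless $v_x\leq 1$ for every $1$-cell $x$. In the remaining case it is $(2v-j)$-connective, where $j\leq\min(v,h)$ is the number of $1$-cells that occur. Finally, $2v-j\geq\max(w,2w-h)$. \hfill $\Box$

\bigskip

\noindent {\bf Note:} The bound $w$ is Quillen's convergence theorem \cite[8.8]{Qui3}, and the bound $2w$ for $1$-connected algebras of finite type appears in \cite[\S 3]{Sch}. The next lemma is a standard consequence; compare \cite[\S 2]{Tur1}.

\begin{lemma}\label{free}
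Let $C$ be a cell algebra with no $0$-cells, and let $W$ be a graded space of cycles of $I_C$ that maps isomorphically onto $\pi_*QC$. Then the induced map $S_\bullet(W)\to C$ is a weak equivalence.
\end{lemma}

\noindent {\it Proof.} Both sides are cell algebras with no $0$-cells. The map is a weak equivalence on $Q$, hence on each $I^w/I^{w+1}=S^wQ$, hence modulo $I^w$ for every $w$. By Lemma \ref{conn}, $I^w$ is $w$-connective on both sides. \hfill $\Box$

\subsection{Proof of Theorem A}\label{proofA}

We may take $B$ to be a cell algebra. Suppose that the largest $n$ with $\pi_nQB\neq 0$ is at least $2$. Choose an $n$-chain $y$ of $I_B$ that represents a non-zero class in $\pi_nQB$, and a finite subcomplex $P$ that contains $y$. Then $\partial y\in P\cap I_B^2=I_P^2$.

\medskip

\noindent {\it Step 1: Removing the $0$-cells of $P$.} A $0$-cell $x$ is a polynomial variable in every degree, so
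$$0\to B\xrightarrow{x}B\to B/xB\to 0$$
is exact. Thus the cell algebra $B/xB$ is again bounded, and passing to it does not change $\pi_jQB$ for $j\geq 2$. After finitely many such steps, $P$ has no $0$-cells. Let $h$ be the number of its $1$-cells.

If $n=2$, then $\partial y$ bounds in $I_P^2$, because $\pi_1I_P^2=0$ by Lemma \ref{conn}. In this case we subtract a chain of $I_P^2$ from $y$, and so assume $\partial y=0$.

\medskip

\noindent {\it Step 2: A quotient that detects $y$.} Let $C$ be obtained from $B$ by setting all cells of dimension less than $n$ equal to zero, and write $b\mapsto\bar b$ for the quotient map. The normalized complex of $QC$ is the part of that of $QB$ in degrees $\geq n$. So $\pi_*QC$ is concentrated in degree $n$, and $\bar y$ represents a non-zero class in it.

Since $I_C$ is zero below degree $n$, all its $n$-chains are cycles. Lemma \ref{free} therefore applies, with a space $W$ that contains $\bar y$. As $SK(n)$ is a retract of $S_\bullet(W)$, the map
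$$g:SK(n)\to C$$
defined by $\bar y$ is injective on homotopy groups.

\medskip

\noindent {\it Step 3: The cycle.} Let $w$ be any power of $p$ with $2w\geq n+h$, and put $N=n+2w-2$. We show that $\pi_NB\neq 0$, which contradicts boundedness.

If $n=2$, the cycle $y$ lifts $g$ to a map $SK(2)\to B$. Hence $\pi_NB\neq 0$ by Lemma \ref{sym}(3).

Let $n\geq 3$. By Lemmas \ref{sym}(3) and \ref{lift}, there is an $N$-chain $\zeta$ of $S^wE(n)$ with $\partial\zeta\in S^wK(n-1)$ whose image $z$ in $S^wK(n)$ is a non-bounding cycle. The chain $y$ defines a map $E(n)\to I_P$ that carries $K(n-1)$ into $I_P^2$. So the induced map $S^wE(n)\to P$ carries $\zeta$ to a chain $c$ with
$$
\partial c\in I_P^{2w},\qquad \bar c=g(z).
$$
Now $4w-h>N$, so Lemma \ref{conn} gives
$$\pi_{N-1}I_P^{2w}=0,\qquad \pi_NI_C^{2w}=0.$$
By the first equality, $\partial c=\partial\eta$ for a chain $\eta$ of $I_P^{2w}$. The cycle $c-\eta$ of $B$ maps to $g(z)-\bar\eta$ in $C$. In particular $\bar\eta$ is a cycle of $I_C^{2w}$, and it bounds by the second equality. Since $g(z)$ does not bound, neither does $c-\eta$. \hfill $\Box$

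\section{Homotopy Intersections and Theorems B and C}

\subsection{Reduction to residue fields}

Let $A$ be a simplicial $R$-algebra with a map to a field $\ell$. We use two standard properties of Andr\'e--Quillen homology \cite{Qui2,Ill}: the long exact transitivity sequence of a composite, and base change, which gives
\begin{equation}\label{base}
D_*(A|R;\ell)\cong D_*(A\dt_R\ell\,|\,\ell;\ell).
\end{equation}

\begin{proposition}\label{inter}
For $n=1$ or $2$, the algebra $A$ is a homotopy $n$-intersection over $\ell$ if and only if $D_s(A|R;\ell)=0$ for $s>n$.
\end{proposition}

\noindent {\it Proof.} Take any square (\ref{square}). Transitivity for $R\to A\to A'$ and for $R\to R'\to A'$, followed by base change, gives for $s\geq 2$
\begin{equation}\label{compare}
D_s(A|R;\ell)\cong D_s(A'|R;\ell)\cong D_s(A'|R';\ell)\cong D_s(A'\dt_{R'}\ell\,|\,\ell;\ell).
\end{equation}
If $A'\dt_{R'}\ell\simeq S_\bullet(W)$, the last group is $W_s$. This proves one implication.

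For the other, choose a free simplicial resolution $X\to A$ over $R$. Put $A'=A$ and $R'=X_0$. Since $R'$ is a polynomial ring over $R$, this is a square (\ref{square}). The derived fibre $C=X\otimes_{R'}\ell$ is a cell algebra with no $0$-cells, once we subtract from each generator its augmentation. By (\ref{compare}), $\pi_sQC=0$ for $s>n$. By Lemma \ref{conn}, $I_C^2$ is $2$-connective, so $\pi_sI_C\to\pi_sQC$ is onto for $s\leq 2$. Lemma \ref{free} now gives $C\simeq S_\bullet(W)$ with $W_{>n}=0$. \hfill $\Box$

\bigskip

\noindent {\bf Note:} The same argument applies to every square (\ref{square}) in which $R'\to\pi_0A'$ is onto, such as one obtained from a Cohen factorization. The derived fibre is then connected, so it has a cell model with no $0$-cells.

\bigskip

The following is Andr\'e's argument \cite[Suppl\'ement]{And}.

\begin{lemma}\label{resid}
If $\Lambda=\pi_0A$ is Noetherian and $D_{\geq 2}(A|R;k(\wp))=0$ for all $\wp\in\spec\Lambda$, then $D_{\geq 2}(A|R;M)=0$ for all $\Lambda$-modules $M$.
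\end{lemma}

\noindent {\it Proof.} Call $M$ {\it good} if $D_{\geq 2}(A|R;M)=0$. Good modules are closed under extensions and filtered colimits. By prime filtrations, $M$ is therefore good whenever $\Lambda/\mathfrak q$ is good for all $\mathfrak q$ in its support.

Suppose $\wp$ is maximal among the primes with $\Lambda/\wp$ not good. The module $M=k(\wp)/(\Lambda/\wp)$ is supported at primes strictly containing $\wp$, so it is good. The exact sequence
$$D_{s+1}(A|R;M)\to D_s(A|R;\Lambda/\wp)\to D_s(A|R;k(\wp))$$
shows that $\Lambda/\wp$ is good, a contradiction. \hfill $\Box$

\subsection{Proof of Theorem B}

By Proposition \ref{inter} and Lemma \ref{resid}, both (b) and (c) are equivalent to the vanishing of $D_{\geq 2}(A|R;k(\wp))$ for all $\wp$. Clearly (b) implies (a).

Assume (a), and let $\ell=k(\wp)$. This field has positive characteristic because $\chr(\pi_0A)\neq 0$. The augmented $\ell$-algebra $B=A\dt_R\ell$ is bounded, by the hypotheses on $\pi_*A$ and the spectral sequence \cite[\S II.6]{Qui1}
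$$E^2_{i,j}=\tor^R_i(\pi_jA,\ell)\Longrightarrow\pi_{i+j}B.$$
Theorem A and (\ref{base}) give $D_{\geq 2}(A|R;\ell)=0$. \hfill $\Box$

\subsection{Proof of Theorem C}

We repeat the proof of Theorem A relative to a subcomplex. The one further ingredient is that a highly connected power of an ideal maps trivially to a bounded module, an idea also used in \cite[\S 4]{Sch}.

The algebras $R\dt_{\mathbb Z}\ell$ and $A\dt_{\mathbb Z}\ell$ are bounded and augmented over $\ell$. Model the map between them by the inclusion of a subcomplex $B'$ in a cell algebra $B$, and put $F=B/I_{B'}B$. By base change, $\pi_*QF\cong D_*(A|R;\ell)$. Suppose that its top degree $n$ is at least $3$.

Choose an $n$-chain $y$ of $I_B$ that represents a non-zero class in $\pi_nQF$, and a finite subcomplex $P$ containing $y$. Remove the $0$-cells of $P$ as in Step 1, from $B'$ as well when they lie in it. Let $h$ be the number of $1$-cells of $P$, and put $P'=P\cap B'$ and $J=I_{P'}$. Then $\partial y\in JP+I_P^2$. Step 2, applied to $F$, gives a quotient $C$ of $F$ and a map $g:SK(n)\to C$ that is injective on homotopy groups.

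Fix $t\geq 1$ with $\pi_iB'=0$ for $i\geq t$. By Lemma \ref{conn}, $J^t$ is $t$-connective. Hence $J^t\to I_{B'}$ is zero in the homotopy category of $P'$-modules. As $P$ is degreewise free over $P'$, the functor $-\otimes_{P'}P$ preserves weak equivalences \cite[\S II.6]{Qui1}. So the composite
\begin{equation}\label{null}
J^tP=J^t\otimes_{P'}P\longrightarrow I_{B'}\otimes_{P'}P\longrightarrow I_{B'}B
\end{equation}
is zero on homotopy groups.

Let $w$ be any power of $p$ with $2w\geq n+h+2t$. Put $N=n+2w-2$ and $r=2w-t$, so that $2r-h>N$. As in Step 3, we obtain an $N$-chain $c$ of $P$ whose image in $C$ is a non-bounding cycle $g(z)$, and now
$$\partial c\in(JP+I_P^2)^w\subseteq J^tP+I_P^r.$$
The quotient $(J^tP+I_P^r)/J^tP$ has a basis of monomials. For the height filtration, its associated graded is the sum of those terms (\ref{terms}) with $v\geq r$ and $\sum_{x\in P'}v_x<t$. It is therefore $(2r-h)$-connective.

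Thus there is a chain $\eta$ of $I_P^r$ such that $\partial(c-\eta)$ is a cycle of $J^tP$. By (\ref{null}), this cycle equals $\partial\eta'$ for a chain $\eta'$ of $I_{B'}B$. The cycle $c-\eta-\eta'$ of $B$ maps to $g(z)-\bar\eta$ in $C$, and $\bar\eta$ bounds because $I_C^r$ is $2r$-connective. So $\pi_NB\neq 0$ for arbitrarily large $N$, a contradiction. The last assertion of Theorem C follows from Proposition \ref{inter}. \hfill $\Box$

\end{document}
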